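\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Roman{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\indent\sc Definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
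\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Af}{\mathbb{A}_f}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Wc}{\text{\it W,c}}
\newcommand{\et}{\text{\it \'{e}t}}
\newcommand{\fg}{\text{\it fg}}
\newcommand{\RHom}{R\!\Hom}
\newcommand{\iRHom}{R\underline{\Hom}}
\newcommand{\Ltens}{\otimes^{\mathbf{L}}}
\newcommand{\Prop}{\mathbf{Prop}}
\newcommand{\Sst}{\mathbf{Sst}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}

\title{\uppercase{Unconditional Weil-\'{e}tale complexes for arithmetic schemes
in non-positive weights}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Beshenov defined Weil-\'{e}tale complexes $R\Gamma_\Wc(X,\ZZ(n))$ for an
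  arbitrary arithmetic scheme $X$ and $n<0$. His definition assumes finite
  generation of \'{e}tale motivic cohomology, and determines the complex up to a
  non-unique isomorphism. We construct these complexes for all $X$ and all
  $n\le 0$, without assuming any conjecture, as functors with localization
  triangles. Finite generation becomes equivalent to perfectness of the
  complex. If it holds for regular projective schemes, then the complex is
  perfect for all schemes; resolution of singularities is not needed. We also
  show that the archimedean comparison morphism in negative weights is killed by
  $2$, which is the best possible bound.
\end{abstract}

\section{Introduction}

Weil-\'{e}tale cohomology was proposed by Lichtenbaum \cite{Lic05,Lic09} to
describe special values of zeta functions. Over finite fields it was developed
by Geisser \cite{Gei04,Gei06}, also for singular and open varieties. Over
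$\Spec\ZZ$, B.~Morin \cite{Mor14} had the idea of defining it through
Artin--Verdier duality. He treated proper regular schemes in weight $0$, and
Flach and Morin \cite{FM18} treated them in every weight. Beshenov \cite{Bes}
passed to arbitrary schemes in weights $n<0$, and studied the corresponding zeta
values in \cite{Bes2}. For schemes of dimension one, weight $0$ was studied with
constructible coefficients by Tran \cite{Tra} and A.~Morin \cite{AMor}; see also
\cite{Cla} for a homotopical approach to number fields.

The constructions of \cite{Mor14,FM18,Bes} begin by assuming that certain
\'{e}tale motivic cohomology groups are finitely generated, which is known in
few cases. They end with a cone in the derived category, and the problem of a
functorial definition is raised in \cite[Remark~7.6]{Bes}. Here we remove the
assumption and give a functorial definition. We also add the weight $n=0$, the
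case of Lichtenbaum's original conjecture, for arbitrary singular and non-proper
schemes.

\subsection*{Notation and conventions}

\paragraph{Schemes.}
We put $S=\Spec\ZZ$. Separated $S$-schemes of finite type are called
\textbf{arithmetic schemes}, and $\Prop$ is the category of the proper ones.
We fix $\overline\QQ\subset\CC$ and, for each prime $p$, an embedding
$\overline\QQ\to\overline\QQ_p$.

\paragraph{Complexes.}
We work in the derived $\infty$-categories $\mathbf{D}(\ZZ)$ and
$\mathbf{D}(\QQ)$. Functors, natural morphisms and natural homotopies are meant
in the coherent sense. For a complex $K$ we write
\[ K/m=K\Ltens\ZZ/m,\qquad K^\wedge=R\varprojlim_m K/m,\qquad K_\QQ=K\otimes\QQ, \]
and $\Af=\widehat\ZZ\otimes\QQ$ is the ring of finite ad\`{e}les. A complex is
\textbf{perfect} if its total cohomology is finitely generated.

\paragraph{Coefficients.}
Throughout, $n\le0$. We let $\QQ/\ZZ(0)$ be the constant \'{e}tale sheaf
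$\QQ/\ZZ$. For $n<0$, following \cite{FM18,Bes}, we put
\[ \QQ/\ZZ(n)=\bigoplus_\ell j_{\ell!}\,\QQ_\ell/\ZZ_\ell(n),\qquad
   \ZZ(n)=\QQ/\ZZ(n)[-1], \]
where $j_\ell\colon X[1/\ell]\to X$. The $m$-torsion of $\QQ/\ZZ(n)$ is denoted
by $\ZZ/m(n)$. Cohomology with compact support $R\Gamma_c$, its modification
$R\widehat\Gamma_c$ at the real place, and the cycle complex $\ZZ^c(n)$ are as in
\cite{Bes}.

\paragraph{The basic complexes.}
For an arithmetic scheme $X$ and an abelian group $M$, set
\begin{align*}
  C&=R\Gamma(X_\et,\ZZ^c(n)), & C^\vee(M)&=\RHom(C,M[-1]),\\
  E&=R\varprojlim_m R\Gamma_c(X_\et,\ZZ/m(n)), &
  B&=R\Gamma_c(G_\RR,X(\CC),(2\pi i)^n\ZZ).
\end{align*}
We write $C(X)$, $E(X)$, etc.\ when the scheme has to be named. The groups
$H^i(B)$ are finitely generated \cite[Proposition~3.2]{Bes}, so
$(B^\wedge)_\QQ=B\otimes\Af$. Comparison with the analytic topology gives
$v\colon E\to B^\wedge$. For $n<0$, the morphism $u^*_\infty$ of \cite{Bes} is
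the composition
\[ u_\infty^*\colon R\Gamma_c(X_\et,\ZZ(n))=E\Ltens\QQ/\ZZ[-1]
   \xrightarrow{v}B\Ltens\QQ/\ZZ[-1]\to B. \]
Finally, put $\Lambda=0$ if $n<0$, and $\Lambda=R\Gamma_c(X_h,\QQ)$ (cohomology
for the $h$-topology) if $n=0$. There are comparison morphisms
$b\colon\Lambda\to B_\QQ$ and $\iota\colon\Lambda\otimes\Af\to E_\QQ$, recalled in
\S\ref{sec:consequences}. We put $L=\fib(b)$.

\subsection*{Assumptions}

Our construction needs no assumption. The following conjecture enters only when
we ask whether the resulting complex is perfect.

\paragraph{Conjecture $\mathbf{L}^c(X_\et,n)$.}
For $n<0$ and any $X$, it says that $H^i(X_\et,\ZZ^c(n))$ is finitely generated
for all $i$ \cite{Bes}. For $n=0$ and $X$ proper and regular, we use this name
for finite generation in degrees $i\le1$, which is the hypothesis of
\cite[Conjecture~3.2, Lemma~3.3]{FM18}.

\subsection*{Main results}

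The first theorem is the form of Geisser's duality \cite{Gei10} that we need. Its
last assertion shows that the hypothesis of \cite[Theorem~I]{Bes} is equivalent
to its conclusion, so that an unconditional statement has to take another shape.

\begin{maintheorem}\label{thm:I}
  For every arithmetic scheme $X$ and $n\le0$ there is a natural morphism
  \[ \delta\colon R\widehat\Gamma_c(X_\et,\QQ/\ZZ(n))[-1]\to
     \RHom(R\Gamma(X_\et,\ZZ^c(n)),\QQ/\ZZ[-2]) \]
  which induces a natural isomorphism
  \[ R\widehat\Gamma_c(X_\et,\QQ/\ZZ(n))\cong
     \RHom(R\Gamma(X_\et,\ZZ^c(n)),\ZZ[-1])\Ltens\QQ/\ZZ. \]
  For $n<0$, the morphism $\delta$ is itself an isomorphism if and only if
  $\mathbf{L}^c(X_\et,n)$ holds.
\end{maintheorem}

By \cite[Theorem~II]{Bes}, the morphism $u_\infty^*$ is killed by some nonzero
integer. We determine this integer, and prove a substitute in weight $0$.

\begin{maintheorem}\label{thm:II}
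  Let $X$ be an arithmetic scheme.
  \begin{enumerate}
    \item[$1)$] For $n<0$, the morphisms $2v$ and $2u_\infty^*$ are naturally
      null-homotopic. If $X$ is proper and $X(\RR)\neq\emptyset$, then
      $u_\infty^*\ne0$.
    \item[$2)$] For $n=0$, there is a natural decomposition
      $E_\QQ\cong(\Lambda\otimes\Af)\oplus N$ in $\mathbf{D}(\QQ)$, given by
      $\iota$ on the first summand, such that $v_\QQ|_N$ is naturally
      null-homotopic.
  \end{enumerate}
\end{maintheorem}

Part 2) is the most substantial step of the paper. It is a global and functorial
relative of Berkovich's description of the weight zero part of $\ell$-adic
cohomology \cite{Ber00}. With it we obtain the main result.

\begin{maintheorem}\label{thm:III}
  For every $n\le0$ there is a functor $X\mapsto R\Gamma_\Wc(X,\ZZ(n))$ from all
  arithmetic schemes to $\mathbf{D}(\ZZ)$, contravariant for proper morphisms,
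  with the following properties.
  \begin{enumerate}
    \item[$1)$] A closed subscheme $Z\subset X$ with complement $U$ gives a
      distinguished triangle
      \[ R\Gamma_\Wc(U,\ZZ(n))\to R\Gamma_\Wc(X,\ZZ(n))\to R\Gamma_\Wc(Z,\ZZ(n))\to. \]
    \item[$2)$] For $m\ge1$, the complex $R\Gamma_\Wc(X,\ZZ(n))/m$ is naturally
      the fiber of
      \[ R\Gamma_c(X_\et,\ZZ/m(n))\to R\Gamma_c(G_\RR,X(\CC),\ZZ/m(n)). \]
    \item[$3)$] There is a natural morphism
      \[ \rho\colon R\Gamma_\Wc(X,\ZZ(n))_\QQ\to
         L\oplus\RHom(R\Gamma(X_\et,\ZZ^c(n)),\QQ[-1]). \]
      It is an isomorphism if and only if $R\Gamma_\Wc(X,\ZZ(n))$ is perfect.
      In this case the cohomology lies in degrees $[0,2\dim X+1]$.
    \item[$4)$] For $n<0$ there is a natural isomorphism
      \[ R\Gamma_\Wc(X,\ZZ(n))\otimes\ZZ[\tfrac12]\cong
         \bigl(C^\vee(\ZZ)\oplus B[-1]\bigr)\otimes\ZZ[\tfrac12]. \]
  \end{enumerate}
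\end{maintheorem}

\begin{maintheorem}\label{thm:IV}
  Let $n\le0$.
  \begin{enumerate}
    \item[$1)$] Suppose that $n<0$, or that $X$ is proper and regular. Then
      $R\Gamma_\Wc(X,\ZZ(n))$ is perfect if and only if $\mathbf{L}^c(X_\et,n)$
      holds. In that case it is isomorphic to the complex of {\rm\cite{Bes}} for
      $n<0$, and to the complex of {\rm\cite{FM18}} for $n=0$.
    \item[$2)$] If $\mathbf{L}^c(Y_\et,n)$ holds for all regular projective $Y$
      of dimension $\le d$, then $R\Gamma_\Wc(X,\ZZ(n))$ is perfect for all
      arithmetic schemes $X$ of dimension $\le d$.
  \end{enumerate}
\end{maintheorem}

We do not prove Conjecture $\mathbf{L}^c(X_\et,n)$ in general, and we do not treat
positive weights. The range $n\le0$ is exactly the one in which a theory dual to
$\ZZ^c(n)$ can have localization triangles (Remark~\ref{rmk:positive}). Our
functor depends on auxiliary choices, which are made once for all schemes
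(Remark~\ref{rmk:choices}).

\subsection*{Outline of the paper}

We prove Theorem~\ref{thm:I} in \S\ref{sec:I}, draw its consequences in
\S\ref{sec:consequences}, and prove Theorem~\ref{thm:II} in \S\ref{sec:II}. In
\S\ref{sec:Wc} we define the Weil-\'{e}tale complex by gluing $E$ to a complex of
$\QQ$-vector spaces. Its perfectness is studied in \S\ref{sec:perfect}, and
\S\ref{sec:comparison} compares it with the earlier complexes.
Appendix~\ref{app:algebra} contains the homological algebra.
Appendix~\ref{app:descent} explains how natural constructions pass from
semistable schemes to proper schemes, and from there to all schemes. The table
summarizes the three settings.

\begin{center}
  \small\renewcommand{\arraystretch}{1.3}
  \begin{tabular}{lccc}
    \hline
    & \textbf{Flach--Morin} & \textbf{Beshenov} & \textbf{this paper}\\
    \hline
    schemes & proper, regular & all & all\\
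    weights & $n\in\ZZ$ & $n<0$ & $n\le0$\\
    definition & conditional & conditional & unconditional\\
    output & an object & an object & a functor\\
    \hline
  \end{tabular}
\end{center}

\section{Proof of Theorem~I}\label{sec:I}

For $f\colon X\to S$ put $\cZ(X)=f_*\ZZ^c_X(n)$. This is a complex of
torsion-free sheaves on $S_\et$. It is strictly covariant for proper morphisms
and strictly contravariant for quasi-finite flat ones. We use the following
results of Geisser \cite{Gei10}, valid for $n\le0$.

\begin{enumerate}
  \item[(G1)] For a morphism $g\colon X\to Y$ of arithmetic schemes,
    $g_*\ZZ^c_X(n)\to Rg_*\ZZ^c_X(n)$ is a quasi-isomorphism. This follows from
    \'{e}tale descent over the strict henselizations of $S$
    \cite[Theorems~3.1 and~7.1]{Gei10}, as in the proof of
    \cite[Corollary~3.2]{Gei10}. In particular $C(X)=R\Gamma(S_\et,\cZ(X))$.
  \item[(G2)] For $Z\subset X$ closed with complement $U$, the triangle
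    $C(Z)\to C(X)\to C(U)\to$ is distinguished \cite[Corollary~7.2]{Gei10}.
  \item[(G3)] The complex $C(X)_\QQ=R\Gamma(S_\et,\cZ(X)_\QQ)$ is the Zariski
    hypercohomology of $\ZZ^c(n)_\QQ$, and it has no cohomology in degrees $>-n$
    \cite[Proposition~2.1]{Gei10}.
\end{enumerate}

We first make Geisser's pairing coherent in $X$.

\begin{lemma}\label{lem:pairing}
  For $X$ proper, cap product followed by push-forward of cycles defines a
  morphism $Rf_*\ZZ\to\iRHom(\cZ(X),\cZ(S))$ of functors on
  $\Prop^{\mathrm{op}}$.
\end{lemma}

\begin{proof}
  To give such a morphism is to give a coherent family of maps
  $Rf_{Y*}\ZZ\Ltens\cZ(X)\to\cZ(S)$ indexed by the twisted arrow category
  \cite[Proposition~5.1]{GHN}. Its objects are the morphisms $g\colon X\to Y$ in
  $\Prop$, and a morphism $g'\to g$ is a factorization $g'=kgh$. Consider
  \[ Rf_{Y*}\ZZ\Ltens\cZ(X)\to Rf_{Y*}\bigl(g_*\ZZ^c_X(n)\bigr)
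     \xleftarrow{\ \cong\ }\cZ(X)\to\cZ(S). \]
  The second arrow is the canonical map from $f_{Y*}$ to $Rf_{Y*}$; it is an
  isomorphism by (G1). The first arrow is cup product with the second. The term
  $Rf_{Y*}(g_*\ZZ^c_X(n))$ is a functor of $g$, through push-forward of cycles
  along $h$ and the map $k_*\to Rk_*$. All three arrows are natural in $g$.
\end{proof}

Let $X$ be proper and put $\cK(X)=Rf_*\QQ/\ZZ(n)$. By proper base change,
$\cK(X)=Rf_*\ZZ\Ltens\QQ/\ZZ(n)$. The lemma therefore gives a natural pairing
\begin{equation}\label{eq:pairing}
  \cK(X)\Ltens\cZ(X)\to\QQ/\ZZ(n)\Ltens\ZZ^c_S(n)\to\Gm\Ltens\QQ/\ZZ[1].
\end{equation}
For $n=0$, the last arrow comes from $\ZZ^c_S(0)\cong\Gm[1]$. For $n<0$, its
source is $\bigoplus_\ell j_{\ell!}\QQ_\ell/\ZZ_\ell(1)[2]$ by
\cite[Theorem~1.2]{Gei04D}, and the arrow is induced by the inclusion of the roots
of unity. The Artin--Verdier trace gives
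$R\widehat\Gamma_c(S,\Gm\Ltens\QQ/\ZZ[1])\to\QQ/\ZZ[-1]$, and so we obtain
\[ C\to\RHom_S(\cK(X),\Gm\Ltens\QQ/\ZZ[1])\to
   \RHom(R\widehat\Gamma_c(X_\et,\QQ/\ZZ(n)),\QQ/\ZZ[-1]). \]
We define $\delta$ by adjunction, and denote its target by
\[ P=\RHom(C,\QQ/\ZZ[-2]). \]
By (G2) and Lemma~\ref{lem:extension}, $\delta$ extends naturally to all
arithmetic schemes.

\begin{proposition}\label{prop:duality}
  The morphism $\delta$ is an isomorphism modulo every $m\geq1$, and its cone is
  $P_\QQ$. Moreover, $H^j(P_\QQ)=0$ if and only if $H^{2-j}(C)$ is finitely
  generated.
\end{proposition}

\begin{proof}
  For the first assertion we may take $X$ proper and $m=\ell$ prime. The pairing
  \eqref{eq:pairing} induces an isomorphism
  \[ \cZ(X)/\ell\cong\iRHom(Rf_*\ZZ/\ell(n),\Gm[2]). \]
  For $n=0$ this is the relative duality theorem of \cite[\S7]{Gei10}. For $n<0$,
  the complex $\cZ(X)/\ell$ is the derived direct image of its restriction to
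  $S[1/\ell]$, and over $S[1/\ell]$ push-forward of cycles identifies
  $\ZZ^c_X(n)/\ell$ with $Rf^!\mu_\ell^{\otimes(1-n)}[2]$; see
  \cite[Proposition~7.10]{Gei10} and the proof of \cite[Proposition~2.1]{Bes}.
  Artin--Verdier duality for the constructible complex $Rf_*\ZZ/\ell(n)$ now
  shows that $\delta/\ell$ is an isomorphism. Hence $\cone(\delta)$ is rational.
  As the source of $\delta$ is torsion, the cone is $P_\QQ$.

  Put $M=H^{2-j}(C)$, so that $H^j(P)=\Hom(M,\QQ/\ZZ)$. If $M$ is finitely
  generated, this group is torsion. Conversely, if $H^j(P_\QQ)=0$, then $H^j(P)$
  is a quotient of $\widehat H^{j-1}_c(X_\et,\QQ/\ZZ(n))$. The latter is a
  countable colimit of finite groups, hence countable. If $M$ were not finitely
  generated, it would contain a chain $M_1\subsetneq M_2\subsetneq\cdots$. Each
  character of $M_k$ has at least two extensions to $M_{k+1}$, so $M$ would have
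  uncountably many characters.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:I}]
  Both $\delta$ and the morphism $P\to C^\vee(\ZZ)$ induced by
  $\QQ/\ZZ[-1]\to\ZZ$ are isomorphisms modulo every $m$. Tensoring them with
  $\QQ/\ZZ$ gives the stated isomorphism. The last assertion follows from
  Proposition~\ref{prop:duality}.
\end{proof}

\section{Some consequences of Theorem~I}\label{sec:consequences}

Completing $\delta$ gives
$R\varprojlim_m R\widehat\Gamma_c(X_\et,\ZZ/m(n))\cong C^\vee(\widehat\ZZ)$, and
hence a morphism $C^\vee(\widehat\ZZ)\to E$. Its cone is a Tate cohomology complex
of $G_\RR$, so it is killed by $2$. Thus $E_\QQ=C^\vee(\widehat\ZZ)_\QQ$. Since
$\QQ/\ZZ=\Af/\widehat\ZZ$, we get a natural diagram with distinguished rows
\begin{equation}\label{eq:basic}
  \begin{tikzcd}
    P_\QQ\ar{r}\ar[equals]{d} & C^\vee(\ZZ)_\QQ\ar{r}\ar{d} & C^\vee(\QQ)\ar{d}\\
    P_\QQ\ar{r} & E_\QQ\ar{r}{\phi} & C^\vee(\Af).
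  \end{tikzcd}
\end{equation}
The right square is cartesian, and the bottom row is $\Af$-linear.

In what follows, a \textbf{sheaf on $\Prop$} is a uniformly bounded below functor
satisfying descent for finite surjective families; see Appendix~\ref{app:descent}.

\begin{lemma}\label{lem:sheaves}
  The functors $E$, $B$, $B^\wedge$, their rationalizations, and all terms of
  \eqref{eq:basic} are sheaves on $\Prop$.
\end{lemma}

\begin{proof}
  For $E$, $B$ and $B^\wedge$ this is cohomological descent for proper surjections
  \cite[Expos\'{e}~V$^{\mathrm{bis}}$]{SGA4}. Rationalization preserves descent
  because of the uniform lower bound. It remains to treat $C^\vee(M)$ for a
  $\QQ$-vector space $M$, which is uniformly bounded below by (G3). We use the
  transfer argument familiar from \cite{GS09}.

  Let $Y_\bullet$ be the \v{C}ech nerve of a surjection $Y\to X$ in $\Prop$. For an
  arithmetic scheme $T$ over $X$, let $K(T)$ be the cone of
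  $\Tot C(T\times_XY_\bullet)_\QQ\to C(T)_\QQ$. We must show that $K(X)=0$.
  The complex $K(T)$ has localization triangles by (G2), and it vanishes if
  $T\to X$ lifts to $Y$. Every integral closed subscheme of $X$ has a dense open
  $U$ with a finite flat surjection $U'\to U$ such that $U'\to X$ lifts to $Y$.
  Pull-back and push-forward give $K(U)\to K(U')\to K(U)$, and the composition is
  multiplication by the degree. Hence $K(U)=0$, and noetherian induction finishes
  the proof.
\end{proof}

Let $n=0$. The functor $\Lambda(X)=R\Gamma(X_h,\QQ)$ is a sheaf on $\Prop$, and
\begin{equation}\label{eq:Lambda}
  \Lambda(Y)=\QQ\quad\text{for $Y$ connected and regular.}
\end{equation}
Indeed, Beilinson motivic cohomology in weight $0$ satisfies $h$-descent
\cite[Theorem~14.3.4]{CD19}, and it is $\QQ$ in degree $0$ on connected regular
schemes \cite[Corollary~14.2.14]{CD19}. Every arithmetic scheme has an $h$-cover by
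regular ones \cite{dJ96}, so this theory is the $h$-cohomology of $\QQ$. By
\eqref{eq:Lambda} and Lemma~\ref{lem:basis}, for every sheaf $F$ with values in
$\mathbf{D}(\QQ)$ we have
\[ \Map(\Lambda,F)=\Map(\QQ,F(S)). \]
The units of $B(S)_\QQ$ and $E(S)_\QQ$ thus define $b\colon\Lambda\to B_\QQ$ and
$\Lambda\to E_\QQ$. The $\Af$-linear extension of the latter is $\iota$, and
$v_\QQ\iota=b\otimes\Af$. Furthermore $C(S)_\QQ=R\Gamma(S_\et,\Gm)_\QQ[1]=0$, so
$P(S)_\QQ=E(S)_\QQ$. Therefore $\iota$ lifts canonically to an $\Af$-linear morphism
\[ \lambda\colon\Lambda\otimes\Af\to P_\QQ. \]
For $n<0$ the morphisms $b$, $\iota$ and $\lambda$ are zero. In both cases they
extend to all arithmetic schemes by Lemma~\ref{lem:extension}.

\begin{proposition}\label{prop:lambda}
  Suppose that $n<0$, or that $X$ is proper and regular. Then $\lambda(X)$ is an
  isomorphism if and only if $\mathbf{L}^c(X_\et,n)$ holds.
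\end{proposition}

\begin{proof}
  For $n<0$ this is Proposition~\ref{prop:duality}. Let $n=0$ and assume $X$
  connected. By (G3), $C^\vee(\Af)$ lies in degrees $\ge1$. So for $j\le0$ we have
  $H^j(P_\QQ)=H^j(E_\QQ)$, which is $\Af$ for $j=0$ and zero for $j<0$. By
  \eqref{eq:Lambda}, $\lambda(X)$ is an isomorphism if and only if $H^j(P_\QQ)=0$
  for all $j\ge1$. Apply Proposition~\ref{prop:duality} again.
\end{proof}

\section{Proof of Theorem~II}\label{sec:II}

By Lemma~\ref{lem:extension} it is enough to construct the natural homotopies and
the decomposition on $\Prop$.

\subsection*{Negative weights}

\begin{proof}[Proof of Theorem~\ref{thm:II}, part $1)$]
  Let $\cK_\ell$ be the $\ell$-primary part of $\cK(X)$, and let
  $\bar\eta=\Spec\overline\QQ$. By Artin's comparison theorem, the $\ell$-primary
  part of $v\Ltens\QQ/\ZZ$ is the first arrow in
  \[ R\Gamma(S_\et,\cK_\ell)\to R\Gamma(G_\RR,\cK_{\ell,\bar\eta})
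     \xrightarrow{\mathrm{res}}\cK_{\ell,\bar\eta}. \]
  The embedding $\overline\QQ\to\overline\QQ_\ell$ factors $\bar\eta\to S$ through
  the strict henselization of $S$ at $\ell$. So the composition above factors
  naturally through the stalk of $\cK_\ell$ at $\overline\FF_\ell$. This stalk is
  zero by proper base change, because $j_{\ell!}\QQ_\ell/\ZZ_\ell(n)$ vanishes on the
  fiber over $\ell$. Now $\mathrm{cor}\circ\mathrm{res}=2$ as an endomorphism of the
  functor $R\Gamma(G_\RR,-)$. Summing over $\ell$, we obtain a natural
  null-homotopy of $2v\Ltens\QQ/\ZZ$. It gives one of $2u^*_\infty$ and, after
  completion, one of $2v$.

  For $X=S$ and $i\gg0$, the map
  $H^i(u_\infty^*)\colon H^i(S_\et,\ZZ(n))\to H^i(G_\RR,(2\pi\sqrt{-1})^n\ZZ)$ is
  bijective, since modified cohomology vanishes in high degrees. Its target is
  $\ZZ/2$ when $i\equiv n\bmod2$. If $X$ is proper and has a real point, this
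  nonzero map factors through $H^i(u^*_\infty)$ for $X$.
\end{proof}

\subsection*{Weight zero}

Let $n=0$ until the end of this section. We first show that $\iota$ is injective on
the cohomology of every finite complex of semistable schemes, and then deduce that
it splits.

Fix a prime $\ell$. We use constructible $\QQ_\ell$-sheaves on $S$ in the
pro-\'{e}tale topology \cite[\S6]{BS15}. The prime $\ell$ is not inverted on $S$;
this is harmless, as we only take direct images along proper morphisms. Such a sheaf
$\cE$ has a generic stalk $\cE_{\bar\eta}$, closed stalks $\cE_{\bar p}$, and
$G_{\QQ_p}$-equivariant specialization maps
$sp_p\colon\cE_{\bar p}\to\cE_{\bar\eta}$. Its global sections are the compatible
families of invariant elements of the stalks. We call $\cE$ \textbf{punctual} if
$\cE_{\bar\eta}=0$.

\begin{definition}
  The sheaf $\cE$ is \textbf{positive} if
  \begin{enumerate}
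    \item[(P1)] no composition factor of the $G_\QQ$-module $\cE_{\bar\eta}$ has
      finite monodromy;
    \item[(P2)] for every $p$, including $p=\ell$, the kernel and the cokernel of
      $sp_p$ have no trivial composition factor as $G_{\QQ_p}$-modules.
  \end{enumerate}
\end{definition}

\begin{lemma}\label{lem:positive}
  Positive sheaves are stable under kernels, cokernels and extensions. If $\cE$ is
  positive, then $H^0(S,\cE)=0$.
\end{lemma}

\begin{proof}
  Stalks are exact functors. Condition (P1) says that $\cE_{\bar\eta}$ belongs to a
  Serre subcategory, and (P2) says that $sp_p$ becomes invertible in a Serre quotient.
  This gives the first assertion. A global section vanishes at $\bar\eta$ by (P1).
  Its value at $\bar p$ is then an invariant element of $\ker(sp_p)$, hence zero by
  (P2).
\end{proof}

Let $\Sst\subset\Prop$ be the category of connected regular projective schemes which
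are either vertical or everywhere strictly semistable; the precise definition is in
Appendix~\ref{app:descent}.

\begin{lemma}\label{lem:higher}
  For $f\colon Y\to S$ in $\Sst$ and $i\ge1$, the sheaf $R^if_*\QQ_\ell$ is positive.
\end{lemma}

\begin{proof}
  Suppose that $Y$ lies over $\FF_p$. The eigenvalues of Frobenius on
  $H^i(Y_{\overline\FF_p},\QQ_\ell)$ have absolute value $p^{i/2}\ne1$. For
  $\ell\ne p$ this is Deligne's theorem \cite{Del74}. For $\ell=p$ it follows from
  \cite{KM74}, since \'{e}tale cohomology is the slope zero part of crystalline
  cohomology. So the sheaf is positive.

  Now let $Y$ be flat, with $\Gamma(Y,\cO_Y)=\cO_F$. Condition (P1) follows from
  \cite{Del74} at a prime of good reduction. Let $\mathfrak p\mid p$ be a prime of
  $F$ with residue field $\FF_q$, and put
  \[ H_{\mathfrak p}=H^i(Y_{\overline\FF_q},\QQ_\ell),\qquad
     V=H^i(Y_{\overline F_{\mathfrak p}},\QQ_\ell). \]
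  We claim that the kernel and the cokernel of the specialization map
  $H_{\mathfrak p}\to V$ have no trivial composition factor as
  $G_{F_{\mathfrak p}}$-modules.

  If $\ell\ne p$, their composition factors occur in the groups
  $H^a(Y_{\overline\FF_q},R^j\Psi\QQ_\ell)$ with $j\ge1$. By the computation of nearby
  cycles for semistable schemes \cite{RZ82}, inertia acts trivially on
  $R^j\Psi\QQ_\ell$, and $R^j\Psi\QQ_\ell(j)$ has finite monodromy on each stratum of
  the special fiber. By \cite[Expos\'{e}~XXI, 5.2.2]{SGA7}, the eigenvalues of geometric
  Frobenius on these groups are $q^j$ times algebraic integers. None of them equals
  $1$.

  If $\ell=p$, we use a theorem of Wu \cite[Proposition~1.1, Theorem~1.1]{Wu17}: for
  a proper strictly semistable scheme, specialization is an isomorphism from
  $H_{\mathfrak p}$ onto the inertia invariants $V^I$. It remains to examine $V/V^I$.
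  By \cite{Tsu99}, $V$ is semistable, and $D=D_{st}(V)$ has non-negative Frobenius
  slopes and non-negative Hodge filtration jumps. The slope zero part $D_0$ is killed
  by the monodromy operator, which lowers slopes. Weak admissibility of $D$ gives
  $0\le t_H(D_0)\le t_N(D_0)=0$. So $D_0$ is a weakly admissible subobject, and it
  corresponds to an unramified subrepresentation $V_0\subset V^I$. All slopes of
  $D_{st}(V/V_0)=D/D_0$ are positive. Hence $V/V_0$, and a fortiori $V/V^I$, has no
  trivial composition factor. This proves the claim.

  Finally, write $\Ind$ for induction from $G_{F_{\mathfrak p}}$ to $G_{\QQ_p}$. For
  $R^if_*\QQ_\ell$, the map $sp_p$ is the sum over $\mathfrak p\mid p$ of the
  compositions
  \[ (\Ind H_{\mathfrak p})^{I_p}\subset\Ind H_{\mathfrak p}\to\Ind V. \]
  The inertia group $I_p$ acts on $\Ind H_{\mathfrak p}$ through a finite quotient, so
  the cokernel of the inclusion has no trivial composition factor. The representation
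  induced from a nontrivial irreducible one is semisimple and has no invariants. Thus
  (P2) follows from the claim.
\end{proof}

By an \textbf{Artin sheaf} we mean a sheaf of discrete $\QQ_\ell$-vector spaces on
$S_\et$ which has finite-dimensional stalks and is locally constant on a dense open
set. An Artin sheaf $\cA$ defines a constructible $\QQ_\ell$-sheaf $\cA^\sharp$ with
the same stalks and specialization maps. The functor $\cA\mapsto\cA^\sharp$ is exact,
and $H^0(S_\et,\cA)=H^0(S,\cA^\sharp)$.

\begin{lemma}\label{lem:artin}
  Let $\cA$ be an Artin sheaf.
  \begin{enumerate}
    \item[$1)$] We have $H^a(S_\et,\cA)=0$ for $a\ge2$. This also holds for $a=1$ if
      $\cA$ is punctual, or if $\cA=f_*\QQ_\ell$ with $f\colon Y\to S$ in $\Sst$.
    \item[$2)$] The map $H^1(S_\et,\cA)\to H^1(S,\cA^\sharp)$ is injective.
    \item[$3)$] The image of any morphism from a positive sheaf to $\cA^\sharp$ is of
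      the form $\cA_0^\sharp$, where $\cA_0$ is a punctual direct summand of $\cA$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  1) A constant sheaf of $\QQ$-vector spaces on a normal scheme has no higher
  \'{e}tale cohomology, and punctual sheaves have none either. This gives the special
  cases, using Stein factorization for $f$. In general, let $\cA$ be locally constant
  on $j\colon U\to S$. The map $\cA\to j_*j^*\cA$ has punctual kernel and cokernel.
  Its target is a direct summand of a sum of sheaves $\pi_*\QQ_\ell$, with
  $\pi\colon\Spec\cO_F\to S$. The assertion follows.

  2) A class in $H^1(S_\et,\cA)$ is the boundary of $1$ in an extension
  $0\to\cA\to\cA'\to\QQ_\ell\to0$ of Artin sheaves. If it dies in $H^1(S,\cA^\sharp)$,
  then $1$ lifts to $H^0(S,\cA'^\sharp)=H^0(S_\et,\cA')$, so the class is zero.

  3) The image is punctual by (P1). It is therefore given by subrepresentations of
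  $\ker(sp_p)\subset\cA_{\bar p}$ for finitely many $p$. The Galois group acts on
  $\cA_{\bar p}$ through a finite quotient, so we can choose stable complements.
  Together with the remaining stalks of $\cA$, they define a complementary subsheaf.
\end{proof}

Let $Y_\bullet$ be a bounded complex in the additive category $\QQ[\Sst]$. Its terms are
finite formal sums of objects of $\Sst$, and its differentials are matrices of
$\QQ$-linear combinations of morphisms. A functor on $\Sst^{\mathrm{op}}$ with values
in a $\QQ$-linear derived category extends to such complexes by totalization. Put
$\Lambda_\ell=\Lambda\otimes\QQ_\ell$, $B_\ell=B\otimes\QQ_\ell$ and
$E_\ell=E_\QQ\otimes_{\Af}\QQ_\ell$.

\begin{proposition}\label{prop:key}
  For every such $Y_\bullet$ and every $i$:
  \begin{enumerate}
    \item[$1)$] the map $H^i\Lambda_\ell(Y_\bullet)\to H^iE_\ell(Y_\bullet)$ is
      injective;
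    \item[$2)$] these two groups have the same image in $H^iB_\ell(Y_\bullet)$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Consider the complex of Artin sheaves $\cA=\Tot f_{\bullet*}\QQ_\ell$ and the complex
  of $\QQ_\ell$-sheaves $\cF=\Tot Rf_{\bullet*}\QQ_\ell$. By \eqref{eq:Lambda} and
  Lemma~\ref{lem:artin},
  \[ \Lambda_\ell(Y_\bullet)=R\Gamma(S_\et,\cA),\quad
     E_\ell(Y_\bullet)=R\Gamma(S,\cF),\quad
     H^iB_\ell(Y_\bullet)=(\cH^i\cF)_{\bar\eta}^{G_\RR}, \]
  and there are exact sequences
  \begin{equation}\label{eq:leray}
    0\to H^1(S_\et,\cH^{i-1}\cA)\to H^i(S_\et,\cA)\to H^0(S_\et,\cH^i\cA)\to0.
  \end{equation}
  Let $\cG$ be the cone of $\cA^\sharp\to\cF$. It is a successive extension of shifts of
  sheaves $R^jf_{k*}\QQ_\ell$ with $j\ge1$. By Lemmas~\ref{lem:positive}
  and~\ref{lem:higher}, the sheaves $\cH^j\cG$ are positive and have no nonzero global
  sections. By Lemma~\ref{lem:artin} we can write
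  \[ \cH^j\cA=\cA_0^j\oplus\cA_1^j, \]
  where $\cA^j_0$ is punctual and $(\cA_0^j)^\sharp$ is the image of the connecting map
  $\cH^{j-1}\cG\to\cH^j\cA^\sharp$.

  For a bounded complex $\cE$ on $S$, let $F^\bullet$ be the filtration on $H^i(S,\cE)$
  coming from the spectral sequence $H^a(S,\cH^j\cE)\Rightarrow H^{a+j}(S,\cE)$. The
  columns $a=0,1$ receive no differentials, so there are functorial injections
  \[ F^0/F^1\hookrightarrow H^0(S,\cH^i\cE),\qquad
     F^1/F^2\hookrightarrow H^1(S,\cH^{i-1}\cE). \]

  1) Suppose that $x\in H^i(S_\et,\cA)$ dies in $H^i(S,\cF)$. Its image
  $x^\sharp\in H^i(S,\cA^\sharp)$ is then the boundary of some $y\in H^{i-1}(S,\cG)$.
  Since $H^0(S,\cH^{i-1}\cG)=0$, we have $y\in F^1$, and hence $x^\sharp\in F^1$. By
  \eqref{eq:leray}, $x$ belongs to
  $H^1(S_\et,\cH^{i-1}\cA)=H^1(S_\et,\cA_1^{i-1})$. On the other hand, the class of
  $x^\sharp$ in $H^1(S,\cH^{i-1}\cA^\sharp)$ is the image of the class of $y$ in
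  $H^1(S,\cH^{i-2}\cG)$. It therefore comes from the summand $(\cA_0^{i-1})^\sharp$. So
  the image of $x$ in $H^1(S,(\cA_1^{i-1})^\sharp)$ is zero, and $x=0$ by
  Lemma~\ref{lem:artin}.

  2) A class in $H^i(S,\cF)$ defines a global section of $\cH^i\cF$, whose generic stalk
  is the image of the class in $H^iB_\ell(Y_\bullet)$. This section dies in $\cH^i\cG$.
  Thus it is a section of the image of $\cH^i\cA^\sharp$, which is isomorphic to the
  direct summand $(\cA_1^i)^\sharp$. It lifts to $H^0(S_\et,\cH^i\cA)$, and then to
  $H^i(S_\et,\cA)$ by \eqref{eq:leray}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:II}, part $2)$]
  Put $E'=\fib(v_\QQ\colon E_\QQ\to B\otimes\Af)$ and $E'_\ell=\fib(E_\ell\to B_\ell)$.
  The morphism $\iota$ induces $\iota'\colon L\otimes\Af\to E'$.

  The map $H^iL(Y_\bullet)\otimes\QQ_\ell\to H^iE'_\ell(Y_\bullet)$ is injective. Indeed,
  an element of its kernel dies in $H^i\Lambda_\ell(Y_\bullet)$ by part 1) of
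  Proposition~\ref{prop:key}, so it is the boundary of a class in
  $H^{i-1}B_\ell(Y_\bullet)$. That class comes from $H^{i-1}E_\ell(Y_\bullet)$, hence from
  $H^{i-1}\Lambda_\ell(Y_\bullet)$ by part 2), and its boundary is zero.

  The space $H^iL(Y_\bullet)$ is finite-dimensional, and $\Af$ embeds in
  $\prod_\ell\QQ_\ell$. Therefore $\iota'(Y_\bullet)$ is injective on cohomology for every
  $Y_\bullet$. By Lemma~\ref{lem:retraction}, $\iota'$ has a natural retraction on $\Sst$.
  Its source and target are sheaves, so the retraction extends to $\Prop$ by
  Lemma~\ref{lem:basis}.

  Let $N$ be the fiber of the retraction. Then $N\to\cone(\iota')=\cone(\iota)$ is an
  isomorphism, so $E_\QQ\cong(\Lambda\otimes\Af)\oplus N$. The inclusion $N\to E_\QQ$
  factors through $E'$, which provides the null-homotopy of $v_\QQ|_N$.
\end{proof}

\section{Weil-\'{e}tale complex $R\Gamma_\Wc(X,\ZZ(n))$}\label{sec:Wc}

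For every $n\le0$ we now have a natural decomposition
$E_\QQ=(\Lambda\otimes\Af)\oplus N$ and a natural null-homotopy $h$ of $v_\QQ|_N$. For
$n<0$ this means that $N=E_\QQ$ and that $h$ is one half of the null-homotopy of $2v$.
Put
\[ V'=C^\vee(\ZZ)_\QQ\times_{E_\QQ}N,\qquad V=\Lambda\oplus V'. \]
The morphisms $\Lambda\to\Lambda\otimes\Af$ and $V'\to N$ give $V\to E_\QQ$. All fiber
products below are homotopy fiber products.

\begin{definition}
  We set
  \[ R\Gamma_\fg(X,\ZZ(n))=E\times_{E_\QQ}V. \]
  The morphisms $v\colon E\to B^\wedge$ and $(b,0)\colon V\to B_\QQ$ agree in
  $B\otimes\Af$: on $\Lambda$ because $v_\QQ\iota=b\otimes\Af$, and on $V'$ by means of
  $h$. They define
  \[ i_\infty^*\colon R\Gamma_\fg(X,\ZZ(n))\to B^\wedge\times_{B\otimes\Af}B_\QQ=B. \]
  The \textbf{Weil-\'{e}tale complex with compact support} is
  \[ R\Gamma_\Wc(X,\ZZ(n))=\fib(i^*_\infty). \]
\end{definition}

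By construction (see Appendix~\ref{app:algebra}),
\begin{equation}\label{eq:fracture}
  R\Gamma_\fg(X,\ZZ(n))^\wedge=E,\quad R\Gamma_\fg(X,\ZZ(n))_\QQ=V,\quad
  R\Gamma_\Wc(X,\ZZ(n))_\QQ=L\oplus V'.
\end{equation}
We define $\rho$ as the sum of the identity of $L$ and the morphism $V'\to C^\vee(\QQ)$
coming from \eqref{eq:basic}.

\begin{proof}[Proof of Theorem~\ref{thm:III}, parts $1)$, $2)$ and $4)$]
  On $\Prop$, the functor $R\Gamma_\Wc(-,\ZZ(n))$ is obtained from sheaves by finite
  limits, so it is a sheaf. On all schemes it is the extension with compact support of
  this sheaf, since the same is true of each ingredient. Lemma~\ref{lem:extension} gives
  functoriality and 1). Part 2) holds because $i_\infty^*/m=v/m$.

  Let $n<0$. The morphism $2i^*_\infty$ is defined by the pair $(2v,2h)$, and $2h$ is the
  rationalization of a null-homotopy of $2v$ itself. Hence $2i_\infty^*$ is naturally
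  null-homotopic, and the triangle defining $R\Gamma_\Wc$ splits naturally after inverting
  $2$. Moreover, the morphism
  \[ C^\vee(\ZZ)=C^\vee(\widehat\ZZ)\times_{E_\QQ}V\to E\times_{E_\QQ}V \]
  has the same cone as $C^\vee(\widehat\ZZ)\to E$, and this cone is killed by $2$. This
  proves 4).
\end{proof}

\begin{remark}\label{rmk:positive}
  For $n>0$ no theory with localization triangles is dual to $\ZZ^c(n)$, even modulo $p$.
  Take $X=\mathbb{P}^n_{\FF_p}$, a hyperplane $Z$, and $U=X\setminus Z$. Then $\ZZ^c(n)$ is
  $\ZZ[2n]$ on $X$ and on $U$, and it is zero on $Z$. But $H^1(X_\et,\ZZ/p)$ is finite,
  while $H^1(U_\et,\ZZ/p)$ is infinite. Positive weights thus require other coefficients,
  as in \cite{Gei06}. We do not know an analogue of Theorem~\ref{thm:II} for them.
\end{remark}

\section{Perfectness of the complex}\label{sec:perfect}

\begin{proposition}\label{prop:perfect}
  For an arithmetic scheme $X$ and $n\le0$, the following are equivalent:
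  \begin{enumerate}
    \item[$a)$] the groups $H^i_\Wc(X,\ZZ(n))$ are finitely generated;
    \item[$b)$] $\rho(X)$ is an isomorphism;
    \item[$c)$] $\lambda(X)$ is an isomorphism.
  \end{enumerate}
  They imply that $H^i_\Wc(X,\ZZ(n))=0$ for $i\notin[0,2\dim X+1]$.
\end{proposition}

\begin{proof}
  Diagram \eqref{eq:basic} gives a cartesian square
  \begin{equation}\label{eq:square}
    \begin{tikzcd}
      V'\ar{r}\ar{d} & C^\vee(\QQ)\ar{d}\\
      N\ar{r}{\phi} & C^\vee(\Af).
    \end{tikzcd}
  \end{equation}
  The fiber of its rows is the fiber of $P_\QQ\to E_\QQ\to\Lambda\otimes\Af$. This
  composition is a retraction of $\lambda$, so the fiber is $\cone(\lambda)$. Hence b) and
  c) are equivalent.

  We identify $H^j(N)$ with the $\Af$-module $H^j(E_\QQ)/H^j(\Lambda\otimes\Af)$. Since
  $\phi\iota=0$, the map $H^j(N)\to H^j(C^\vee(\Af))$ is then $\Af$-linear. As the groups
  $H^i(B)$ are finitely generated, a) is equivalent to finite generation of the cohomology
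  of $R\Gamma_\fg(X,\ZZ(n))$. By \eqref{eq:fracture} and Lemma~\ref{lem:finite}, this means
  that $V\otimes\Af\cong E_\QQ$, or equivalently that
  \begin{equation}\label{eq:criterion}
    H^j(V')\otimes\Af\to H^j(N)\quad\text{is bijective for all $j$.}
  \end{equation}
  Write $M=H^{1-j}(C)$.

  Assume b). Both rows of \eqref{eq:square} are then isomorphisms. Thus $\Hom(M,\Af)$ is a
  quotient of $H^j(E_\QQ)$, and $\Hom(M,\QQ_\ell)$ is finite-dimensional. Hence $M$ has finite
  rank, and \eqref{eq:criterion} is the bijection $\Hom(M,\QQ)\otimes\Af\cong\Hom(M,\Af)$.

  Conversely, assume \eqref{eq:criterion}. The columns of \eqref{eq:square} have isomorphic
  cones. On $H^j$, this isomorphism is the composition
  \[ H^j(V')\otimes\Af/\QQ\to\Hom(M,\QQ)\otimes\Af/\QQ\to\Hom(M,\Af/\QQ). \]
  The second map is injective, so both maps are bijective. Since $\Af/\QQ$ is a nonzero
  $\QQ$-vector space, $H^j(V')\to\Hom(M,\QQ)$ is bijective. This is b).

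  For the vanishing, it suffices by finite generation to work modulo each prime $\ell$. The
  lower bound is clear from Theorem~\ref{thm:III}, part 2). Let $d=\dim X$. Ordinary and Tate
  equivariant cohomology of $X(\CC)$ agree in degrees $\ge2d-1$. So for $i\geq 2d$, the $i$-th
  cohomology of $R\Gamma_\Wc(X,\ZZ(n))/\ell$ is $\widehat H^i_c(X_\et,\ZZ/\ell(n))$. The sheaf
  $R^jf_!\ZZ/\ell(n)$ is zero for $j>2d$, and has finite support for $j>2d-2$. The functor
  $\widehat H^a_c(S,-)$ vanishes on constructible sheaves for $a>3$, and on those with finite
  support for $a>1$. Hence the group is zero for $i>2d+1$.
\end{proof}

This completes the proof of Theorem~\ref{thm:III}. Together with
Proposition~\ref{prop:lambda}, it also proves the first assertion of Theorem~\ref{thm:IV}.

\begin{remark}\label{rmk:choices}
  The functor depends on the embeddings $\overline\QQ\to\overline\QQ_p$ if $n<0$, and on the
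  retraction chosen in \S\ref{sec:II} if $n=0$. By condition c), perfectness does not depend on
  these choices. Neither does the isomorphism class of the complex when it is perfect, because a
  perfect complex is determined by its completion, here $\fib(v)$.
\end{remark}

Condition c) involves only complexes of $\QQ$-vector spaces. This allows us to use alterations
without losing information about torsion.

\begin{proposition}\label{prop:dominate}
  Assume that $R\Gamma_\Wc(-,\ZZ(n))$ is perfect for all arithmetic schemes of dimension $<d$. Let
  $X$ and $Y$ be integral arithmetic schemes of dimension $d$, such that $k(Y)$ is a finite
  extension of $k(X)$. If $R\Gamma_\Wc(Y,\ZZ(n))$ is perfect, then so is $R\Gamma_\Wc(X,\ZZ(n))$.
\end{proposition}

\begin{proof}
  The functor $\Theta=\cone(\lambda)$ is a sheaf on $\Prop$ with values in $\mathbf{D}(\QQ)$,
  extended to all schemes with compact support. We have to show that $\Theta(X)=0$. By
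  localization and the assumption, we may replace $X$ and $Y$ by dense open subschemes. We can thus
  arrange that there are finite surjections $Y'\to Y\to X$, where $k(Y')$ is a normal closure of
  $k(Y)/k(X)$ with automorphism group $G$, and $(Y'\times_XY')_{\mathrm{red}}=G\times Y'$. Descent
  (Lemma~\ref{lem:extension}) gives $H^i\Theta(X)=H^i\Theta(Y')^G$. So
  $H^i\Theta(X)\to H^i\Theta(Y')$ is injective. It factors through $H^i\Theta(Y)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:IV}, part $2)$]
  We argue by induction on $\dim X$. By localization we may assume that $X$ is integral. A dense
  compactification of $X$ has a regular projective alteration $Y$ \cite{dJ96}. The complex of $Y$ is
  perfect by Propositions~\ref{prop:lambda} and~\ref{prop:perfect}. Now apply
  Proposition~\ref{prop:dominate}.
\end{proof}

\begin{corollary}
  For every $n\le0$, the complex $R\Gamma_\Wc(X,\ZZ(n))$ is perfect if $\dim X\le1$. It is also
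  perfect if $X$ is integral of dimension $2$, and $k(X)$ has a finite extension which is the
  function field of $\mathbb{P}^1_{\cO_F}$ or of a product of two curves over a finite field.
\end{corollary}

\begin{proof}
  The finite generation conjecture is known for proper regular schemes of dimension $\le1$, for
  $\mathbb{P}^1_{\cO_F}$, and for products of smooth projective curves over finite fields; see
  \cite[\S5]{Mor14} and \cite{Gei04}. Apply Theorem~\ref{thm:IV}, part 2), and
  Proposition~\ref{prop:dominate}.
\end{proof}

\section{Comparison with the complexes of Beshenov and of Flach and Morin}
\label{sec:comparison}

It remains to prove the second assertion of Theorem~\ref{thm:IV}, part 1). Assume
$\mathbf{L}^c(X_\et,n)$, with $X$ proper and regular if $n=0$. Then $V'=C^\vee(\QQ)$. Put
$A=E\times_{E_\QQ}\Lambda$. The inclusion $\Lambda\to V$ gives a distinguished triangle
\begin{equation}\label{eq:alpha}
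  \RHom(C,\QQ[-2])\xrightarrow{\alpha}A\to R\Gamma_\fg(X,\ZZ(n))\to\RHom(C,\QQ[-1]).
\end{equation}
Up to sign, $\alpha$ is the composition $V'[-1]\to E_\QQ[-1]\to E\Ltens\QQ/\ZZ[-1]\to A$. The
restriction $u$ of $i_\infty^*$ to $A$ is the morphism induced by $v$ and $b$. By
\cite[Corollary~A.3]{Bes}, $i_\infty^*$ is the only morphism in the derived category that extends
$u$.

\subsection*{Negative weights}

Here $A=R\Gamma_c(X_\et,\ZZ(n))$ and $u=u_\infty^*$. By Theorem~\ref{thm:I}, $\alpha$ is the
composition
\[ \RHom(C,\QQ[-2])\to\RHom(C,\QQ/\ZZ[-2])\xleftarrow[\cong]{\ \delta\ }
   R\widehat\Gamma_c(X_\et,\ZZ(n))\to R\Gamma_c(X_\et,\ZZ(n)). \]
This is the morphism $\alpha_{X,n}$ of \cite[Definition~5.1]{Bes}. Therefore $R\Gamma_\fg$,
$i_\infty^*$ and $R\Gamma_\Wc$ agree with the objects of the same names in \cite{Bes}.

\subsection*{Weight zero}

By \eqref{eq:Lambda} we have $\Lambda=R\Gamma(X_\et,\QQ)$. So $A=R\Gamma(X_\et,\ZZ)$, and $u$ is
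the usual comparison morphism. The source of $\alpha$ lies in degrees $\ge2$. For $j\ge2$, the map
$H^j(\alpha)$ is the composition
\begin{multline*}
  \Hom(H^{2-j}(C),\QQ)\to\Hom(H^{2-j}(C),\QQ/\ZZ)\cong\widehat H^{j-1}_c(X_\et,\QQ/\ZZ)\\
  \to H^{j-1}(X_\et,\QQ/\ZZ)=H^j(X_\et,\ZZ).
\end{multline*}
These maps determine $\alpha$. Indeed, $H^1(A)=0$, and for $j\geq2$ the group $H^j(A)$ is the
$\QQ/\ZZ$-dual of a finitely generated group, so $\Ext(\QQ,H^j(A))=0$ for $j\ge1$. This is the
description of $\alpha$ in \cite{Mor14} and \cite[Theorem~3.5]{FM18}, except that those papers use
the Artin--Verdier compactification $\overline X_\et$.

We pass to $\overline X_\et$ as in \cite[\S9]{Bes}. There is a morphism from $B$ to a complex $T$
with finite cohomology groups, supported on $X(\RR)$, such that
\[ R\Gamma(\overline X_\et,\ZZ)=\fib(A\to B\to T),\qquad
   R\Gamma_W(X_\infty,\ZZ)=\fib(B\to T). \]
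Since $\RHom(\QQ,T)=0$, the morphism $\alpha$ lifts uniquely to $R\Gamma(\overline X_\et,\ZZ)$. The
dualities for $X_\et$ and $\overline X_\et$ are compatible \cite[Theorem~6.24]{FM18}, so the lift is
the morphism of Flach and Morin. By \eqref{eq:alpha}, its cone $R\Gamma_W(\overline X,\ZZ)$ is the
fiber of $R\Gamma_\fg(X,\ZZ(0))\to B\to T$. Their complex with compact support is the fiber of the
induced morphism $R\Gamma_W(\overline X,\ZZ)\to R\Gamma_W(X_\infty,\ZZ)$, and this fiber is
$\fib(i^*_\infty)$. The proof of Theorem~\ref{thm:IV} is complete. \qed

\appendix

\section{Some homological algebra}\label{app:algebra}

Every $K\in\mathbf{D}(\ZZ)$ is the fiber product $K^\wedge\times_{(K^\wedge)_\QQ}K_\QQ$. Conversely,
let $E=E^\wedge$ be a complete complex and let $V\to E_\QQ$ be a morphism in $\mathbf{D}(\QQ)$. Then
$W=E\times_{E_\QQ}V$ satisfies $W^\wedge=E$ and $W_\QQ=V$, because the fiber of $W\to E$ is rational
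and the fiber of $W\to V$ is torsion.

\begin{lemma}\label{lem:finite}
  Suppose that the groups $H^i(K/m)$ are finite for all $i$ and $m$. Then all $H^i(K)$ are finitely
  generated if and only if $K\otimes\Af\to(K^\wedge)_\QQ$ is an isomorphism.
\end{lemma}

\begin{proof}
  If the cohomology is finitely generated, then $K^\wedge=K\otimes\widehat\ZZ$. Conversely, the
  morphism $K\otimes\widehat\ZZ\to K^\wedge$ is always an isomorphism modulo $m$, so it is an
  isomorphism as soon as it is one rationally. In that case $M=H^i(K)$ satisfies
  $M\otimes\widehat\ZZ=\prod_\ell M_\ell$, where $M_\ell=M\otimes\ZZ_\ell$ is a finitely generated
  $\ZZ_\ell$-module. So $M$ has finite rank $r$. Choose $\ZZ^r\subset M$ with torsion quotient $T$.
  Then
  \[ T=T\otimes\widehat\ZZ=\prod_\ell M_\ell/\ZZ_\ell^r \]
  is a product of finite $\ell$-groups. As $T$ is torsion, almost all factors vanish, and $T$ is
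  finite.
\end{proof}

The next lemma is a form of the standard fact that a pure monomorphism out of a pure-injective object
splits; compare \cite[\S1]{Kra00}.

\begin{lemma}\label{lem:retraction}
  Let $\mathbf{C}$ be a small category, and let $L,F\colon\mathbf{C}^{\mathrm{op}}\to\mathbf{D}(\QQ)$
  be functors such that each $L(Y)$ has finite-dimensional total cohomology. Let $M$ be a $\QQ$-vector
  space and $\iota\colon L\otimes M\to F$ a natural morphism. If $\iota(Y_\bullet)$ is injective on
  cohomology for every bounded complex $Y_\bullet$ in $\QQ[\mathbf{C}]$, then $\iota$ has a natural
  retraction.
\end{lemma}

\begin{proof}
  We regard the functors as complexes of right modules over $\QQ[\mathbf{C}]$. The termwise dual $L^*$
  is a complex of left modules, and $L\otimes M\cong\Hom_\QQ(L^*,M)$. For any complex $F'$ of right
  modules, adjunction gives
  \[ \pi_0\Map(F',L\otimes M)=\Hom_\QQ\bigl(H^0(F'\Ltens_{\mathbf{C}}L^*),M\bigr). \]
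  A semi-free resolution of $L^*$ is the filtered union of its finite semi-free subcomplexes. These are
  bounded complexes of finite sums of modules $\QQ[\Hom(Y,-)]$, and tensoring $F'$ with one of them
  gives a complex $F'(Y_\bullet)$. Hence $H^0(\iota\Ltens_{\mathbf{C}}L^*)$ is a filtered colimit of
  injective maps, and is injective. It follows that
  \[ \pi_0\Map(F,L\otimes M)\to\pi_0\Map(L\otimes M,L\otimes M) \]
  is surjective. A preimage of the identity is a retraction.
\end{proof}

\section{Proper descent and compact support}\label{app:descent}

Give $\Prop$ the topology generated by finite jointly surjective families. We call a functor
$F\colon\Prop^{\mathrm{op}}\to\mathbf{D}(\ZZ)$ a \textbf{sheaf} if it is uniformly bounded below, takes
finite disjoint unions to products, and satisfies descent for \v{C}ech nerves of surjections. The
sheaves are the functors $R\Gamma(-,K)$, where $K$ is a bounded below complex of abelian sheaves on this
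site.

Let $\Sst$ be the full subcategory of connected regular projective schemes $Y$ of the following two
kinds:
\begin{itemize}
  \item $Y$ is smooth over a finite field;
  \item $Y$ is flat over $\ZZ$, and strictly semistable over every completed local ring of the number
    ring $\Gamma(Y,\cO_Y)$.
\end{itemize}
The scheme $S$ is a final object of $\Sst$.

\begin{lemma}\label{lem:basis}
  Restriction from sheaves on $\Prop$ to functors on $\Sst^{\mathrm{op}}$ is fully faithful.
\end{lemma}

\begin{proof}
  By \cite[Theorems~4.1 and~8.2]{dJ96}, every integral proper arithmetic scheme has an alteration in
  $\Sst$. So every object of $\Prop$ is covered by objects of $\Sst$, and the two sites define the same
  topos \cite[Expos\'{e}~III, 4.1]{SGA4}. For any site, the functor $K\mapsto R\Gamma(-,K)$ from the
  derived category of sheaves to that of presheaves is fully faithful.
\end{proof}

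We say that $F$ satisfies \textbf{excision} if $F(\emptyset)=0$ and if, whenever
$g\colon\mathfrak X'\to\mathfrak X$ in $\Prop$ is an isomorphism outside a closed subscheme
$Z\subset\mathfrak X$, we have $F(\mathfrak X)=F(\mathfrak X')\times_{F(g^{-1}Z)}F(Z)$. Taking
$\mathfrak X'=\emptyset$ shows that such a functor is insensitive to nilpotents. Sheaves satisfy excision,
since the square in question is a pushout along a monomorphism in the topos.

\begin{lemma}\label{lem:extension}
  A functor $F$ with excision extends, naturally in $F$, to all arithmetic schemes and proper morphisms,
  in such a way that
  \[ F(X)=\fib\bigl(F(\mathfrak X)\to F(\mathfrak X\setminus X)\bigr) \]
  for every open immersion of $X$ in a proper scheme $\mathfrak X$. The extension has localization
  triangles $F(U)\to F(X)\to F(Z)\to$. If $F$ is a sheaf, the extension satisfies descent for \v{C}ech
  nerves of proper surjections.
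\end{lemma}

\begin{proof}
  We use the usual compactification argument \cite[Expos\'{e}~XVII, \S3]{SGA4}. Consider pairs
  $X\subset\mathfrak X$, with morphisms the maps $g\colon\mathfrak X'\to\mathfrak X$ such that
  $g^{-1}X=X'$. The displayed fiber is a contravariant functor of the pair. We take its left Kan extension
  along $(X\subset\mathfrak X)\mapsto X$.

  Given a pair $X\subset\mathfrak X$ and a proper morphism $X'\to X$, the compactifications of $X'$ that
  map to this pair form a cofiltered category, by Nagata's theorem and the use of closures of graphs. So
  the Kan extension at $X'$ is the filtered colimit over the compactifications of $X'$. Its transition maps
  are isomorphisms by excision.

  For $Z\subset X\subset\mathfrak X$, put $\partial=\mathfrak X\setminus X$. The localization triangle is
  the triangle of fibers attached to $F(\mathfrak X)\to F(Z\cup\partial)\to F(\partial)$. Finally, a proper
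  surjection extends to a surjection of dense compactifications. We apply descent to this surjection and to
  its restriction to the boundary.
\end{proof}

\end{document}
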